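\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[equation]{Setting}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{conventions}{Conventions}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lef}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Der}{\operatorname{D}}
\newcommand{\Dc}{\operatorname{D}^{\mathrm{c}}}
\newcommand{\Dfd}{\operatorname{D}^{\mathrm{fd}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
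\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\wh}{wh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\chark}{char}

\begin{document}

\title[Removing the Batalin--Vilkovisky obstruction]{Calabi--Yau structures in the derived Auslander--Iyama correspondence: removing the Batalin--Vilkovisky obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a dg algebra whose free module is a basic $d\ZZ$-cluster tilting object of its perfect derived category. Jasso and Muro proved that $A$ is bimodule right $n$-Calabi--Yau if and only if its cohomology has a Calabi--Yau pairing for which a Batalin--Vilkovisky obstruction vanishes. They left open whether the pairing can always be chosen in this way. We prove that it can in characteristic zero whenever $H^0(A)$ has a semisimple Nakayama automorphism, and in particular whenever $H^0(A)$ is symmetric or periodic. If $n=0$, or if $H^0(A)$ is positively graded, we prove the same in every characteristic and lift the pairing to cyclic homology. The proofs identify the obstruction with a Lefschetz class and control this class by Whitehead torsion. We also give, in every characteristic, a triangulated Calabi--Yau structure that lifts to no dg enhancement.
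\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Calabi--Yau structures and dg enhancements}

We fix a perfect field $\kk$ and write $D$ for the linear dual. The Calabi--Yau property of a triangulated category has stronger forms at the level of a dg enhancement, and these are often what applications need. For instance, the results of Keller and Liu \cite{KL23} and of Tomonaga \cite{Tom26} on Amiot's conjecture assume a Calabi--Yau structure on the enhancement. Such structures are usually transported from a related dg category, as in \cite{KL23,HL25,Tom26}. We construct them from cohomological data alone, in the setting of the derived Auslander--Iyama correspondence \cite{JKM22}.

\begin{setting}\label{set:main}
Let $d\geq1$ and $n\in d\ZZ$. Let $A$ be a dg algebra with cohomology $H=\bigoplus_qH^q$. We assume that $\Lambda=H^0$ is a basic finite-dimensional algebra and that $A$ is a $d\ZZ$-cluster tilting object of the perfect derived category $\Dc(A)$. Thus $H^q=0$ for $q\notin d\ZZ$, and each of the conditions
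\[
\Hom(A,Y[i])=0\quad(0<i<d),\qquad\qquad\Hom(Y,A[i])=0\quad(0<i<d)
\]
characterises the objects $Y\in\add A$. Then $\Lambda$ is a Frobenius algebra and $H$ has a unit $\iota$ of degree $-d$ \cite{JKM22}. We write $J$ for the radical of $\Lambda$.
\end{setting}

Each of the following four conditions implies the one before it.
\begin{enumerate}
\item[(CY0)] $H^n\cong D\Lambda$ as $\Lambda$-bimodules.
\item[(CY1)] $H(n)\cong DH$ as graded $H$-bimodules.
\item[(CY2)] $A$ is \emph{bimodule right $n$-Calabi--Yau}: $A[n]\cong DA$ in $\Der(A^e)$.
\item[(CY3)] $A$ has a \emph{right $n$-Calabi--Yau structure}: a class in $D\HC_{-n}(A)$ whose image in $D\HH_{-n}(A)=\Hom_{\Der(A^e)}(A[n],DA)$ is an isomorphism.
\end{enumerate}
The main theorem of Jasso and Muro \cite[Theorem~C]{JM25} states that an isomorphism $\varphi$ as in (CY1) is induced by one as in (CY2) if and only if $\Delta_\varphi(m_{d+2})=0$. Here $\Delta_\varphi$ is the Batalin--Vilkovisky (BV) operator of $\varphi$ and $m_{d+2}$ is the universal Massey product of $A$. They show that this condition can fail for a particular $\varphi$. They leave open whether it always holds for some $\varphi$, that is, whether (CY1) implies (CY2) \cite[\S1.2]{JM25}, and whether (CY2) implies (CY3) \cite[\S1.5]{JM25}.

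\subsection{Main results}

We say that $\Lambda$ \emph{has a semisimple Nakayama automorphism} if $\Lambda\otimes\bar\kk$ has a diagonalisable one.

\begin{thmintro}\label{thm:A}
In Setting~\ref{set:main}, suppose that $\Lambda$ has a semisimple Nakayama automorphism. Suppose also that $\chark\kk=0$, or that $\chark\kk\geq2N-1$ where $J^N=0$. Then \textup{(CY1)} and \textup{(CY2)} are equivalent. If $\Lambda$ has no separable block, they are also equivalent to \textup{(CY0)}.
\end{thmintro}

Under these hypotheses the BV condition can therefore be deleted from the equivalence in \cite[Theorem~C]{JM25} and from the correspondence in \cite[Theorem~D]{JM25}. Away from separable blocks, only an isomorphism of ungraded bimodules remains to be checked.

We say that $\Lambda$ is \emph{positively graded} if it has a grading $\Lambda=\bigoplus_{w\geq0}\Lambda_w$ with $\Lambda_0$ semisimple. No grading on $A$ is assumed. Mesh algebras of Dynkin type, with their path length grading, are examples. The next result answers both questions, with no restriction on the characteristic or on the Nakayama automorphism.

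\begin{thmintro}\label{thm:B}
In Setting~\ref{set:main}, suppose that $n=0$ or that $\Lambda$ is positively graded. Then \textup{(CY1)}, \textup{(CY2)} and \textup{(CY3)} are equivalent. If $\Lambda$ has no separable block, they are also equivalent to \textup{(CY0)}.
\end{thmintro}

We also determine which pairings lift. For a $\Lambda$-bimodule $M$, put $|M|=M/[\Lambda,M]$. A \emph{trace} on $H^q$ is a linear form on $|H^q|$. It is \emph{semisimple} if it vanishes on $JH^q$. A trace $\varphi$ on $H^n$ is \emph{nondegenerate} if $x\mapsto\varphi(x\,\cdot)$ is an isomorphism $H^n\to D\Lambda$. It \emph{lifts} if it extends along $|H^n|\to\HH_{-n}(A)$, and it \emph{lifts cyclically} if it extends along $|H^n|\to\HC_{-n}(A)$. In Definition~\ref{def:Lef} we construct a \emph{Lefschetz class}
\[
\Lef\in|H^n|\otimes|H^{-n}|
\]
from the first $d+2$ terms of the minimal bimodule resolution of $\Lambda$. We regard it as a bilinear form on traces.

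\begin{thmintro}\label{thm:C}
In Setting~\ref{set:main}, let $\varphi$ be a trace on $H^n$.
\begin{enumerate}
\item The trace $\varphi$ lifts if and only if $\Lef(\varphi,\beta)=0$ for every trace $\beta$ on $H^{-n}$.
\item Assume the hypotheses of Theorem~\ref{thm:A}, that $\Lambda$ has no separable block, and that $\varphi$ is nondegenerate. Then it suffices in \textup{(1)} to test semisimple $\beta$. Moreover, $\varphi-\psi$ lifts for some semisimple trace $\psi$.
\item Let $n=0$. Then $\varphi$ lifts if and only if it lifts cyclically, and $\varphi-\psi$ lifts for some semisimple trace $\psi$. If $\kk=\bar\kk$ and $\Lambda$ has no separable block, then $\varphi$ lifts if and only if
\[
\sum_{j=0}^{d+1}(-1)^j\varphi(\Tr 1_{Q_j})=0
\]
for the minimal projective resolution $Q_\bullet$ of every simple $\Lambda$-module.
\end{enumerate}
\end{thmintro}

For $\kk=\bar\kk$, part~(2) imposes one linear condition for each fixed point of the Nakayama permutation. If there is no fixed point, every nondegenerate trace lifts.

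For $\Lambda=\kk[\varepsilon]/(\varepsilon^2)$, part~(3) says that $\varphi$ lifts if and only if $d$ is even or $\varphi(1)=0$. This recovers the computation in characteristic $2$ of \cite[\S8]{JM25}. In Section~\ref{sec:example} we obtain non-liftable triangulated Calabi--Yau structures in all characteristics.

\subsection{Applications}

Recall that $\Lambda$ is \emph{periodic} if $\Omega^r_{\Lambda^e}\Lambda\cong\Lambda$ for some $r>0$. This does not follow from twisted periodicity \cite{Eno26}.

\begin{corollary}\label{cor:periodic}
In Setting~\ref{set:main}, if $\chark\kk=0$ and $\Lambda$ is periodic, then $A$ is bimodule right $n$-Calabi--Yau if and only if $H^n\cong D\Lambda$.
\end{corollary}

The next statement concerns the necessary condition for a $\kk[u^{\pm1}]$-enhancement which is discussed in \cite[\S1.4.1]{JM25} in connection with a conjecture of Hua and Keller. There it is obtained subject to the vanishing of BV obstructions.

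\begin{corollary}\label{cor:symmetric}
In Setting~\ref{set:main}, let $\Lambda$ be symmetric with no separable block. Then $A$ has a right $0$-Calabi--Yau structure. If $\chark\kk=0$, then $A[n]\cong A$ in $\Der(A^e)$ if and only if $H^n\cong\Lambda$ as $\Lambda$-bimodules.
\end{corollary}

Frobenius Jacobian algebras are twisted $4$-periodic with respect to the Nakayama automorphism, and a converse is suggested in \cite[\S1.4.2]{JM25}. We obtain one for graded algebras. Compare the characterisation of higher preprojective algebras by Amiot and Oppermann \cite{AO14}.

\begin{corollary}\label{cor:jacobian}
Let $\kk$ be algebraically closed of characteristic $0$. Let $\Lambda$ be a basic, positively graded Frobenius algebra whose bimodule $\Omega^4_{\Lambda^e}\Lambda$ is isomorphic to the inverse of $D\Lambda$. Then $\Lambda$ is the completed Jacobian algebra of a quiver with potential.
\end{corollary}

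\subsection{What remains open}

We do not settle either question in full. For $n\neq0$ and $\Lambda$ not positively graded, we do not know whether (CY1) implies (CY2) when the characteristic is small or no Nakayama automorphism is semisimple. For such $n$ and $\Lambda$ we also do not know whether (CY2) implies (CY3), even under the hypotheses of Theorem~\ref{thm:A}. We know no counterexample to either implication.

\subsection{Outline of the proof of Theorem~\ref{thm:A}}

The connective cover $\Gamma$ of $A$ is homologically smooth, and $P=\Lambda\otimes^{\mathbb L}_\Gamma\Lambda$ is a truncated bimodule resolution of $\Lambda$. Conjugation by $H^n$ acts on $P$, and $\Lef$ is the trace of this action. The key observation is that the Whitehead torsion of the action is a sum of terms that each involve only one side of the bimodule. This follows by comparing two splittings of $P\otimes_\Lambda P$. Up to homotopy, the action differs from a diagonalisable one only on the last term of $P$. A logarithm then converts the statement about torsion into a statement about $\Lef$. We do not use the obstruction theory of \cite{JM25}.

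Several ingredients come from elsewhere. The description of a category with a cluster tilting object as a quotient attached to a connective dg algebra is due, in various forms, to Tabuada \cite{Tab07}, Kalck and Yang \cite{KY20} and Tomonaga \cite{Tom26}. We prove the case we need. Theorem~\ref{thm:C}(1) is a twisted version of the relation between the Chern character of the diagonal bimodule \cite{Shk13} and Efimov's neighbourhood of infinity \cite{Efi17}, for which see Rivera, Takeda and Wang \cite{RTW23}. Traces of Whitehead torsion play a similar role in string topology, in work of Naef \cite{Nae21} and of Naef and Safronov \cite{NS24}. Semisimplicity of the Nakayama automorphism is the hypothesis under which Lambre, Zhou and Zimmermann construct BV operators for Frobenius algebras \cite{LZZ16}.

\subsection{Structure of the article}

Section~\ref{sec:cover} studies $\Gamma$ and $P$. Section~\ref{sec:Lef} constructs the Lefschetz class and Section~\ref{sec:torsion} computes the torsion. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}, and Theorem~\ref{thm:B} and the corollaries in Section~\ref{sec:B}. Section~\ref{sec:example} contains the example.

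\begin{conventions}
Dg algebras are cohomologically graded and the Koszul sign rule is in force. Projective resolutions are indexed homologically. Tensor products over $\Gamma$ are derived. We omit the subscript $\Lambda$ from tensor products of $\Lambda$-bimodules and of maps between them.

We often use the following fact: two gradings on a finite-dimensional indecomposable module over a graded algebra are isomorphic up to shift. Indeed, the endomorphism ring is local, so some homogeneous component of the identity map between the two graded modules is invertible.
\end{conventions}

\section{The connective cover}\label{sec:cover}

\subsection{Truncations}

Choose a subalgebra $E\subseteq\Lambda$ with $\Lambda=E\oplus J$. It is separable because $\kk$ is perfect. We may assume that $E$ lifts to a subalgebra of $0$-cocycles of $A$. To see this, note that the separability idempotent of $E$ splits off a summand of $E\otimes A$ in $\Der(E^\op\otimes A)$ which is isomorphic to $A$ in $\Der(A)$. We replace $A$ by the dg algebra of $A$-linear endomorphisms of a cofibrant model of this summand.

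For $q\in d\ZZ$, put
\[
F_q=\tau^{\leq q}A\subseteq A,\qquad\Gamma=F_0,\qquad\Gamma_q=F_q[q].
\]
Then $\Gamma$ is a dg subalgebra of $A$, and $\Gamma_q$ is a dg $\Gamma$-bimodule in non-positive degrees with $H^0(\Gamma_q)=H^q$. Define $T$ by the triangle of $\Gamma$-bimodules
\begin{equation}\label{eq:T}
T\longrightarrow\Gamma\longrightarrow A\longrightarrow T[1].
\end{equation}
As a left or right $\Gamma$-module, $T$ is a homotopy colimit of finite extensions of shifts of $\Lambda$.

\begin{lemma}\label{lem:trunc}
Let $q,r\in d\ZZ$.
\begin{enumerate}
\item Multiplication induces isomorphisms $\Gamma_q\otimes_\Gamma\Gamma_r\cong\Gamma_{q+r}$, $\Gamma_q\otimes_\Gamma A\cong A[q]$ and $\Lambda\otimes_\Gamma\Gamma_q\cong H^q\cong\Gamma_q\otimes_\Gamma\Lambda$.
\item $A\otimes_\Gamma A\cong A$, and hence $\HH_*(\Gamma,A)\cong\HH_*(A)$.
\item Tensoring over $\Gamma$ with $A$ kills every dg module whose cohomology is bounded below.
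\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by a cocycle representing $\iota^{-q/d}$ is a quasi-isomorphism $\Gamma[-q]\to F_q$, of left or of right modules. This gives~(1). Parts (2) and (3) follow by passing to the colimit $A=\bigcup_qF_q$. For (3), note that $F_q\otimes_\Gamma M\cong M[-q]$ as complexes.
\end{proof}

\subsection{The diagonal bimodule}

\begin{proposition}\label{prop:smooth}
There are finite-dimensional $E$-bimodules $V_0,\dots,V_{d+1}$ and a quasi-isomorphism of dg bimodules $X\to\Gamma$, where $X$ has a finite filtration with subquotients $(\Gamma\otimes_EV_j\otimes_E\Gamma)[j]$. The complex
\[
P=\Lambda\otimes_\Gamma X\otimes_\Gamma\Lambda,\qquad P_j=\Lambda\otimes_EV_j\otimes_E\Lambda,
\]
is minimal. Its only homology is $H_0(P)=\Lambda$ and $K:=H_{d+1}(P)\cong H^{-d}$.
\end{proposition}

\begin{proof}
Let $Y\in\Dc(A)$. Choose $C\to Y$ with $C\in\add A$ which is surjective on $H^0$, and let $Y'$ be its fibre. Then $\tau^{\leq0}Y'\to\tau^{\leq0}C\to\tau^{\leq0}Y$ is a triangle in $\Der(\Gamma)$. If $0\leq r\leq d-2$ and $H^iY=0$ for $1\leq i\leq r$, then $H^iY'=0$ for $1\leq i\leq r+1$. After $d-1$ steps we therefore reach an object of $\add A$. Hence
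\[
\tau^{\leq0}Y\in\add\Gamma*\dots*\add\Gamma[d-1].
\]

Now write a finite-dimensional $\Lambda$-module $M$ as the cokernel of $H^0C_1\to H^0C_0$ with $C_i\in\add A$. Let $Y$ be the fibre of $C_1\to C_0$. The cone of $\tau^{\leq0}C_1\to\tau^{\leq0}C_0$ is an extension of $M$ by $(\tau^{\leq0}Y)[1]$. It follows that
\[
M\in\add\Gamma*\dots*\add\Gamma[d+1].
\]
In particular, $E\otimes_\Gamma E$ has finite-dimensional cohomology, concentrated in degrees $-d-1,\dots,0$.

Starting from $Y_0=\Gamma$, choose $\Gamma\otimes_EV_j\otimes_E\Gamma\to Y_j$ inducing a projective cover on $H^0$, and let $Y_{j+1}$ be its fibre. Then $H^{-i}(E\otimes_\Gamma Y_j\otimes_\Gamma E)=H^{-i-j}(E\otimes_\Gamma E)$ for $i\geq0$. So $Y_{d+2}=0$, by Nakayama's lemma applied to its top cohomology. This produces $X$, and $P$ is minimal by construction.

Finally, apply $\Lambda\otimes_\Gamma-$ to the triangle
\begin{equation}\label{eq:divisor}
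\Gamma\longrightarrow\Lambda\longrightarrow\Gamma_{-d}[d+1]\longrightarrow\Gamma[1].
\end{equation}
We get a triangle $\Lambda\to P\to H^{-d}[d+1]$ of $(\Lambda,\Gamma)$-bimodules, which computes the homology of $P$.
\end{proof}

\begin{lemma}\label{lem:blocks}
The dg algebra $A$ is quasi-isomorphic to a product of dg algebras as in Setting~\ref{set:main}, for each of which $\Lambda$ is either separable, or connected and not separable. In the second case $P$ consists of the first $d+2$ terms of the minimal bimodule resolution of $\Lambda$, and $K=\Omega^{d+2}_{\Lambda^e}\Lambda$ lies in the radical of $P_{d+1}$.
\end{lemma}

\begin{proof}
By minimality, $P$ is the direct sum of the truncated minimal resolution and a projective bimodule $Q$ placed in degree $d+1$. Thus $K=\Omega^{d+2}\Lambda\oplus Q$. Let $e\in E$ be the idempotent of a non-separable block. Then $\Omega^{d+2}(e\Lambda)\neq0$, because $\Lambda^e$ is self-injective. The bimodules $eK$ and $Ke$ are indecomposable, because $K$ is invertible. Hence $eK=\Omega^{d+2}(e\Lambda)=Ke$. So $e$ is central in $H$, and $eAe\times(1-e)A(1-e)\to A$ is a quasi-isomorphism.
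\end{proof}

\subsection{Conjugation}

Put $\Phi(Y)=\Lambda\otimes_\Gamma Y\otimes_\Gamma\Lambda$. By Lemma~\ref{lem:trunc},
\[
\Phi(\Gamma_q\otimes_\Gamma Y\otimes_\Gamma\Gamma_r)\cong H^q\otimes\Phi(Y)\otimes H^r.
\]
In particular, there are isomorphisms in $\Der(\Lambda^e)$
\[
s_q\colon H^q\otimes P\cong\Phi(\Gamma_q)\cong P\otimes H^q.
\]
We have $s_0=1$. Applying $\Phi$ to $\Gamma_q\otimes_\Gamma\Gamma_r\cong\Gamma_{q+r}$ gives
\begin{equation}\label{eq:cocycle}
s_{q+r}=\pm(s_q\otimes1)(1\otimes s_r).
\end{equation}

We next describe $s_{-d}$ in terms of $P$ alone. Let $i\colon K[d+1]\to P$ be the inclusion and $\mu\colon P\to\Lambda$ the augmentation. Let $\delta\colon P\to P\otimes P$ be the image of $\Gamma\to\Lambda$ under $\Phi$.

\begin{lemma}\label{lem:delta}
The following statements hold in $\Der(\Lambda^e)$.
\begin{enumerate}
\item The morphism $\delta$ is the only one with $(\mu\otimes1)\delta=1=(1\otimes\mu)\delta$.
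\item The morphisms
\begin{align*}
a=(\delta,\,i\otimes1)&\colon P\oplus(K[d+1]\otimes P)\longrightarrow P\otimes P,\\
b=(\delta,\,1\otimes i)&\colon P\oplus(P\otimes K[d+1])\longrightarrow P\otimes P
\end{align*}
are invertible. The composite $b^{-1}a$ is triangular, with diagonal entries $1_P$ and $s'[d+1]$ for an isomorphism $s'\colon K\otimes P\to P\otimes K$.
\item There are bimodule isomorphisms $\alpha_1,\alpha_2\colon K\to H^{-d}$ such that
\[
s_{-d}(\alpha_1\otimes1)=\pm(1\otimes\alpha_2)s'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two identities hold by construction. Suppose that $f\colon P\to P\otimes P$ is killed by $\mu\otimes1$ and by $1\otimes\mu$. Then $f=(i\otimes1)g$ for some $g$, and $i(1\otimes\mu)g=0$. Since $\Hom(P,\Lambda[-1])=0$, we get $(1\otimes\mu)g=0$. Hence $g$ factors through $(K\otimes K)[2d+2]$. As $P$ is a complex of projectives of length $d+1$, it follows that $g=0$.

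(2) The morphism $\delta$ splits the triangles obtained by tensoring $K[d+1]\to P\to\Lambda$ with $P$ on either side. Moreover, $a$ and $b$ agree on $P$.

(3) Let $\pi\colon P\otimes P\to\Phi(\Gamma_{-d})[d+1]$ be the image under $\Phi$ of the second map in \eqref{eq:divisor}. Since $\pi\delta=0$, we have
\[
\pi(i\otimes1)=\pi(1\otimes i)s'[d+1].
\]
Let $\pi_1\colon P\to H^{-d}[d+1]$ be the morphism of $(\Lambda,\Gamma)$-bimodules from the proof of Proposition~\ref{prop:smooth}. Then $\pi_1i=\alpha_1[d+1]$ for an isomorphism $\alpha_1$. Under $\Phi(\Gamma_{-d})\cong H^{-d}\otimes P$, the morphism $\pi$ is $\pi_1\otimes_\Gamma\Lambda$, so $\pi(i\otimes1)$ is $(\alpha_1\otimes1)[d+1]$. Symmetrically, under $\Phi(\Gamma_{-d})\cong P\otimes H^{-d}$, the morphism $\pi(1\otimes i)$ is $\pm(1\otimes\alpha_2)[d+1]$.
\end{proof}

\section{The Lefschetz class}\label{sec:Lef}

\subsection{Traces}

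\begin{lemma}\label{lem:traces}
Let $\varphi$ be a nondegenerate trace on $H^n$.
\begin{enumerate}
\item If $\varphi$ lifts, then \textup{(CY2)} holds. If it lifts cyclically, then \textup{(CY3)} holds.
\item If $\Lambda$ has no separable block and $\psi$ is semisimple, then $\varphi+\psi$ is nondegenerate.
\end{enumerate}
Moreover, if $\Lambda$ is separable, then \textup{(CY1)} implies \textup{(CY3)}.
\end{lemma}

\begin{proof}
A lift of $\varphi$ is a morphism $A[n]\to DA$ which is bijective on $H^0$. Multiplication by $\iota$ shows that it is bijective in all degrees. This proves~(1). For (2), a bimodule map $H^n\to D\Lambda$ is bijective if and only if it is injective on the socle, and the socle of $H^n$ lies in $JH^n$.

If $\Lambda$ is separable, then the skew Laurent algebra $H$ has projective dimension at most $1$ as a graded bimodule. Hence $A$ is formal by Kadeishvili's criterion \cite{Kad88}. An isomorphism as in (CY1) is given by a graded-symmetric linear form on $H$, and such a form is a cyclic cocycle.
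\end{proof}

Let $B$ be a dg algebra. For a dg $B$-bimodule $M$, write $|M|$ for its quotient by graded commutators. Let $F$ be a dg bimodule which is finitely generated and projective as a graded bimodule. For dg bimodules $M,M'$, the Hattori--Stallings trace over $B^e$ is a chain map
\[
\Tr\colon\Hom_{B^e}(F,M\otimes_BF\otimes_BM')\longrightarrow|M|\otimes|M'|.
\]
For $F=B\otimes B$ it sends $f$ to the class of $f(1\otimes1)\in M\otimes M'$. It is cyclic, natural in $M$ and $M'$, and compatible with extension of scalars. For a complex of projectives it is the alternating sum of the traces on the terms.

\begin{definition}\label{def:Lef}
Let $c\colon P\to H^n\otimes P\otimes H^{-n}$ be the image under $\Phi$ of the inverse of multiplication $\Gamma_n\otimes_\Gamma\Gamma_{-n}\to\Gamma$. We choose the sign so that $H_0(c)$ is inverse to the multiplication $H^n\otimes H^{-n}\to\Lambda$. The \emph{Lefschetz class} is
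\[
\Lef=\Tr(c)\in|H^n|\otimes|H^{-n}|.
\]
\end{definition}

Up to sign, $c^{-1}$ is $s_n\otimes1$ followed by the multiplication $H^n\otimes H^{-n}\to\Lambda$.

\subsection{Proof of Theorem~\ref{thm:C}(1)}

We show that
\begin{equation}\label{eq:kernel}
\ker\big(|H^n|\to\HH_{-n}(A)\big)=\{(1\otimes\beta)\Lef\mid\beta\in D|H^{-n}|\}.
\end{equation}
This suffices, because a linear form extends along a linear map if and only if it vanishes on the kernel. Since $\Gamma$ and $\Gamma_n$ lie in non-positive degrees,
\[
\HH_0(\Gamma,\Gamma_n)=H^0|\Gamma_n|=|H^n|.
\]
Tensor \eqref{eq:T} with $\Gamma_n$ and use Lemma~\ref{lem:trunc}. This shows that the kernel in \eqref{eq:kernel} is the image of $\HH_0(\Gamma,\Gamma_n\otimes_\Gamma T)$.

We first replace $T$ by an explicit bimodule. Put
\[
Y=\Hom_{\Gamma^e}(X,\Gamma\otimes D\Gamma),\qquad T'=X\otimes_\Gamma Y.
\]
The $\Hom$ is taken for the outer bimodule structure on $\Gamma\otimes D\Gamma$, and the inner structure makes $Y$ a bimodule. The natural map $\Gamma\otimes D\Gamma\to\Hom_\kk(\Gamma,\Gamma)$ induces a map $Y\to\Hom_\Gamma(X,\Gamma)$, where the target consists of left-linear maps. Evaluation then gives a bimodule map $\epsilon\colon T'\to\Gamma$.

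For a finite-dimensional left $\Lambda$-module $M$ we have
\[
Y\otimes_\Gamma M=\Hom_{\Gamma^e}(X,\Hom_\kk(\Gamma,M))=\Hom_\Gamma(X,M).
\]
Thus $\epsilon\otimes_\Gamma M$ is the evaluation $X\otimes_\Gamma\Hom_\Gamma(X,M)\to M$. It is a quasi-isomorphism because $X\to\Gamma$ is one. Passing to extensions and colimits, we find that $T'\otimes_\Gamma T\to T$ is invertible. Hence $T\to\Gamma$ factors through $\epsilon$. Conversely, the cohomology of $T'$ is bounded below, so $A\otimes_\Gamma T'=0$. Therefore $\Hom_{\Der(\Gamma^e)}(T',A)=0$, and $\epsilon$ factors through $T$. We may thus use $\epsilon$ to compute the image.

The bimodule $T'$ is a finite extension of shifted summands of $\Gamma\otimes D\Gamma\otimes\Gamma$. So $\HH_*(\Gamma,\Gamma_n\otimes_\Gamma T')$ is computed by the complex
\[
|\Gamma_n\otimes_\Gamma X\otimes_\Gamma Y|\cong\Hom_{\Gamma^e}(X,\Gamma_n\otimes_\Gamma X\otimes_\Gamma D\Gamma).
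\]
By the definition of $\epsilon$, the induced map from this complex to $|\Gamma_n|$ is $(1\otimes\mathrm{ev})\Tr$. Here $\mathrm{ev}\colon|D\Gamma|\to\kk$ is evaluation at $1$.

Let $\tilde c\colon X\to\Gamma_n\otimes_\Gamma X\otimes_\Gamma\Gamma_{-n}$ represent the inverse of multiplication, with the sign chosen as for $c$. As $\Gamma_n$ is invertible, every $0$-cocycle of the complex above is cohomologous to $(1\otimes1\otimes\tilde\beta)\tilde c$ for a unique
\[
\tilde\beta\in\Hom_{\Der(\Gamma^e)}(\Gamma_{-n},D\Gamma)=D\HH_0(\Gamma,\Gamma_{-n})=D|H^{-n}|.
\]
The morphism corresponding to a trace $\beta$ is represented by the strict map $\Gamma_{-n}\to H^{-n}\to D\Lambda\to D\Gamma$, and $\mathrm{ev}\circ\tilde\beta=\beta$. By naturality of the trace, the image of this cocycle in $|H^n|$ is $(1\otimes\beta)\Tr(c)$. This proves \eqref{eq:kernel}.\qed

\section{The Whitehead torsion of conjugation}\label{sec:torsion}

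The results of this section hold in every characteristic.

\subsection{Equivariance}

\begin{setting}\label{set:equiv}
Assume that $\Lambda$ has no separable block. Extend scalars to $\bar\kk$, and restrict $\Lambda$, $H$, $P$, $\delta$ and the $s_q$ to one block. This is possible because $H^{-d}\cong\Omega^{d+2}\Lambda$. We keep the same notation, so that now $\kk=\bar\kk$ and $\Lambda$ is connected, though perhaps not basic. Let $\rho$ be a diagonalisable automorphism of $\Lambda$ which fixes the centre $Z$ pointwise. Every Nakayama automorphism fixes $Z$ pointwise.
\end{setting}

The eigenspaces of $\rho$ grade $\Lambda$ by the group $\kk^\times$. In this section and the next, `graded' refers to this grading, and degree-preserving maps are called \emph{equivariant}. On a graded module $M$, we write $\rho_M$ for the operator which multiplies the component $M_g$ by $g$.

Taking the neutral component is an exact functor. The usual proofs therefore yield a graded Wedderburn complement, which we now take as $E$, and a graded minimal resolution of $\Lambda$. So we may assume that $P_j=\Lambda\otimes_EV_j\otimes_E\Lambda$ with $V_j$ graded, and that the differential is equivariant. This grades $K$. We grade $H^{-d}$ through $\alpha_1$, and the other $H^q$ as its tensor powers.

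\begin{lemma}\label{lem:equiv}
The morphisms $\delta$, $s'$ and $s_q$ are represented by equivariant chain maps.
\end{lemma}

\begin{proof}
The neutral component of $\delta$ satisfies the identities in Lemma~\ref{lem:delta}(1), so it equals $\delta$. Hence $a$, $b$ and $s'$ are equivariant. The automorphism $\alpha_1^{-1}\alpha_2$ of the invertible bimodule $K$ is multiplication by an element of $Z$, so it is equivariant. Now use Lemma~\ref{lem:delta}(3) and \eqref{eq:cocycle}.
\end{proof}

\subsection{Torsion}

Let $\mathcal P$ be the additive category of finite-dimensional graded projective $\Lambda$-bimodules and equivariant maps. A \emph{basis} of an object is an isomorphism with $\Lambda\otimes_EV\otimes_E\Lambda$ for a graded $E$-bimodule $V$. For a map $f$ of based bimodules, let $\bar f$ be the map induced from the reduction of $f$ modulo the radical.

Let $\Wh$ be the quotient of $K_1(\mathcal P)$ by the classes of automorphisms of the form $\bar f$. An isomorphism of based bimodules has the torsion $\wh(f)=[\bar f^{-1}f]\in\Wh$. A bounded based complex with a contraction $\gamma$ has the torsion of $\partial+\gamma$, viewed as a map from the odd part to the even part. The torsion of a homotopy equivalence is that of its cone.

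We use the standard properties of torsion \cite{Mil66,Ran85}. It is homotopy invariant, additive under composition, and additive in based short exact sequences. For an isomorphism of complexes it is the alternating sum of the torsions of the components. Signs and permutations of summands have zero torsion in $\Wh$.

\begin{definition}
The group $\OO\subseteq\Wh$ of \emph{one-sided} classes is generated by the elements
\[
\sum_j(-1)^j[g\otimes_E1_{V_j\otimes_E\Lambda}]\qquad\text{and}\qquad\sum_j(-1)^j[1_{\Lambda\otimes_EV_j}\otimes_Eg'].
\]
Here $U$ ranges over finite-dimensional graded $E$-bimodules, $g$ over equivariant automorphisms of the $(\Lambda,E)$-bimodule $\Lambda\otimes_EU$, and $g'$ over equivariant automorphisms of the $(E,\Lambda)$-bimodule $U\otimes_E\Lambda$. We call these generators of the \emph{first} and \emph{second kind}.
\end{definition}

Choose a graded $E$-bimodule complement $B_q$ of $JH^q=H^qJ$ in $H^q$. Then
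\[
H^q=\Lambda\otimes_EB_q=B_q\otimes_E\Lambda.
\]
This gives bases of $H^q\otimes P$ and $P\otimes H^q$. Another choice of $B_q$ changes torsions by one-sided classes.

Tensoring with $H^q$ on either side acts on $\Wh$, compatibly with torsion, and it preserves $\OO$. Indeed, $s_q$ is a homotopy equivalence of minimal complexes, hence an isomorphism. So $B_q\otimes_EV_j\cong V_j\otimes_EB_q$, and we can absorb $B_q$ into $U$.

\begin{proposition}\label{prop:torsion}
For every $q\in d\ZZ$ we have $\wh(s_q)\in\OO$. Consequently $\wh(c)\in\OO$.
\end{proposition}

\begin{proof}
Give $P\otimes P$ the bases $V_j\otimes_E\Lambda\otimes_EV_{j'}$, and identify $K$ with $H^{-d}$ through $\alpha_1$. Consider the exact complex
\[
C\colon\quad0\to K\to P_{d+1}\to\dots\to P_0\to\Lambda\to0.
\]
As a graded $(\Lambda,E)$-bimodule, each term has the form $\Lambda\otimes_EU$. So $C$ has an equivariant $(\Lambda,E)$-linear contraction $\gamma$. The complex $C\otimes P$ is filtered by the based contractible complexes $C\otimes_EV_j\otimes_E\Lambda$, shifted by $j$. Its torsion is therefore the generator of the first kind attached to $g=\bar f^{-1}f$, where $f=\partial+\gamma$.

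The map $\mu\otimes1$ induces a homotopy equivalence $\cone(i\otimes1)\to P$. Up to shift and signs, its cone is $C\otimes P$. So its torsion lies in $\OO$. The composite
\[
\delta'\colon P\xrightarrow{\ \delta\ }P\otimes P\longrightarrow\cone(i\otimes1)
\]
is a homotopy inverse, so $\wh(\delta')\in\OO$. The cones of $\delta'$ and of $a$ are the same based complex, up to the order of the summands. Hence $\wh(a)\in\OO$.

The symmetric argument with $P\otimes C$ uses the same bases of $P\otimes P$ and gives $\wh(b)\in\OO$. Since $b^{-1}a$ is triangular, $\wh(s')\in\OO$. An automorphism of $K$ tensored with $1_P$ has one-sided torsion. So $\wh(s_{-d})\in\OO$ by Lemma~\ref{lem:delta}(3). The general case follows from \eqref{eq:cocycle} and the stability of $\OO$ under tensoring with the $H^q$.
\end{proof}

\section{The proof of Theorem~\ref{thm:A}}\label{sec:A}

Assume the hypotheses of Theorem~\ref{thm:C}(2). By Theorem~\ref{thm:C}(1), it suffices to prove the following for every nondegenerate trace $\varphi$.
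\begin{enumerate}
\item[(i)] There is a semisimple trace $\psi$ with $\Lef(\varphi-\psi,\beta)=0$ for all semisimple $\beta$.
\item[(ii)] If $\Lef(\varphi,\beta)=0$ for all semisimple $\beta$, then $\Lef(\varphi,-)=0$.
\end{enumerate}
Indeed, $\varphi-\psi$ is nondegenerate by Lemma~\ref{lem:traces}, so (ii) applies to it.

For fixed $\varphi$, both statements concern linear equations, and they can be checked over $\bar\kk$ one block at a time. We therefore work in Setting~\ref{set:equiv}. Since $H^n\cong D\Lambda$, we can choose $\rho$ so that $H^n$ has a generator $u$ with
\begin{equation}\label{eq:u}
u\lambda=\rho(\lambda)u,\qquad\lambda\in\Lambda.
\end{equation}
Such a generator is a unit of $H$. By uniqueness of gradings, some generator satisfying \eqref{eq:u} is homogeneous. Any two differ by a unit of $Z$, so all are homogeneous.

\begin{lemma}\label{lem:u}
The generator $u$ can be chosen so that $\varphi(Eu)=0$.
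\end{lemma}

\begin{proof}
The projection $\mathrm{pr}\colon\Lambda\to E$ is an algebra map commuting with $\rho$. Hence $\lambda u\mapsto\varphi(\mathrm{pr}(\lambda)u)$ is a semisimple trace. As $\varphi$ is nondegenerate, this trace equals $\varphi(z\,\cdot)$ for some $z\in Z$, and $zJ=0$. Thus $z$ lies in the socle, so $z\in J$. The generator $(1-z)u$ has the required property.
\end{proof}

Fix such a $u$, and take $B_{\pm n}=Eu^{\pm1}$. The spaces $|Eu^{\pm1}|$ are direct summands of $|H^{\pm n}|$, and their duals are the spaces of semisimple traces.

\subsection{The logarithm}

For $F\in\mathcal P$, define a bimodule isomorphism
\[
\kappa_F\colon F\longrightarrow H^n\otimes F\otimes H^{-n},\qquad x\longmapsto u\otimes\rho_F^{-1}(x)\otimes u^{-1}.
\]
It is equivariant and natural in $F$. For based $F$ it is induced from a map of $E$-bimodules. For $f\in\End_{\mathcal P}(F)$, put $t(f)=\Tr(\kappa_Ff)$. Then $t(fg)=t(gf)$. Set
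\[
\chi=\sum_j(-1)^jt(1_{P_j})\in|Eu|\otimes|Eu^{-1}|.
\]

The radical $\mathfrak r$ of $\End_{\mathcal P}(F)$ satisfies $\mathfrak r^{2N-1}=0$. By the hypothesis on the characteristic, $\log(1+x)$ is defined for $x\in\mathfrak r$, and
\[
t\log\big((1+x)(1+x')\big)=t\log(1+x)+t\log(1+x').
\]
In characteristic $0$ this follows from the Campbell--Hausdorff formula. In characteristic $p$ only words of length less than $p$ occur. The identity modulo commutators then holds over $\ZZ[1/(p-1)!]$, since it holds over $\mathbb Q$ and cyclic words form a basis of the quotient by commutators. We obtain a homomorphism
\[
\ell\colon\Wh\longrightarrow|H^n|\otimes|H^{-n}|,\qquad[f]\longmapsto t\log(\bar f^{-1}f).
\]

\begin{lemma}\label{lem:log}
For each $o\in\OO$ there is a semisimple trace $\psi$ on $H^n$ such that
\[
(\varphi\otimes1)\ell(o)=(\psi\otimes1)\chi.
\]
\end{lemma}

\begin{proof}
For a generator of the second kind, $\ell(o)$ lies in $|Eu|\otimes|H^{-n}|$. So we can take $\psi=0$ by Lemma~\ref{lem:u}.

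For a generator of the first kind,
\[
\ell(o)=\sum_j(-1)^jt(x\otimes1_{V_j\otimes_E\Lambda}),
\]
where $x=\log(\bar g^{-1}g)$ is an equivariant endomorphism of $M=\Lambda\otimes_EU$. Write $M=\bigoplus_SM_S\otimes_\kk S$, where $S$ ranges over the simple right $E$-modules. The operator $\rho_M^{-1}x$ maps these summands to one another according to the permutation of the $S$ induced by $\rho^{-1}$. Only the fixed $S$ contribute to the trace.

For each fixed $S$, choose a $\rho^{-1}$-semilinear bijection $r_S$ of $S$. On the corresponding summand, $\rho_M^{-1}x=x_S\otimes r_S$ for a semilinear endomorphism $x_S$ of $M_S$. The trace of an external tensor product is the tensor product of the traces. Hence
\[
\ell(o)=\sum_S\theta_S\otimes\chi_S.
\]
Here $\theta_S\in|H^n|$ is the trace of $x_S$. The element $\chi_S\in|H^{-n}|$ is the alternating sum of the traces of $r_S\otimes\rho^{-1}$ on the modules $S\otimes_EV_j\otimes_E\Lambda$, and it does not depend on $M$ or $x$.

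The same computation for $M=\Lambda$ and $x=1$ gives $\chi=\sum_S\varepsilon_S\otimes\chi_S$. The $\varepsilon_S$ form a basis of $|Eu|$, since this space has one dimension for each matrix factor of $E$ preserved by $\rho$. Define $\psi$ by $\psi(\varepsilon_S)=\varphi(\theta_S)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:C}(2) and~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
The map $w=\kappa_P^{-1}c$ is an equivariant homotopy automorphism of $P$ which induces the identity on $H_0(P)$. By Proposition~\ref{prop:torsion}, $\wh(w)\in\OO$.

Since $P$ is a truncated projective resolution, the comparison theorem gives an equivariant homotopy from $w$ to $1+y$, where $y$ vanishes on $P_j$ for $j\leq d$ and maps $P_{d+1}$ into $K$. Put $\Theta=(-1)^{d+1}t(y)$. Then
\begin{equation}\label{eq:split}
\Lef=\chi+\Theta.
\end{equation}
As $K$ lies in the radical of $P_{d+1}$, the map $y$ is radical. Hence $\Theta(\psi,\beta)=0$ whenever both $\psi$ and $\beta$ are semisimple.

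The restriction of $y$ to the invertible bimodule $K$ is right multiplication by some $h\in Z$, and $h$ is nilpotent because $y$ is. Thus $y^k(x)=y(x)h^{k-1}$ for $k\geq1$. It follows that $\log(1+y)$ is $y$ followed by right multiplication by a central unit $z\in1+J$. Consequently
\[
\ell(\wh(w))=(-1)^{d+1}t\log(1+y)=(1\otimes z)\Theta.
\]
We have $\chi(\varphi,-)=0$ by Lemma~\ref{lem:u}. So \eqref{eq:split} and Lemma~\ref{lem:log} give a semisimple trace $\psi$ such that
\begin{equation}\label{eq:key}
z\cdot(\varphi\otimes1)\Lef=(\psi\otimes1)\chi\qquad\text{in }|H^{-n}|.
\end{equation}

Let $\beta$ be semisimple. Then $\beta(z\,\cdot)=\beta$, so \eqref{eq:key} and \eqref{eq:split} give
\[
\Lef(\varphi,\beta)=\chi(\psi,\beta)=\Lef(\psi,\beta).
\]
This proves~(i). If these numbers all vanish, then the element $(\psi\otimes1)\chi$ of $|Eu^{-1}|$ is zero. Since $z$ is a unit, \eqref{eq:key} gives $(\varphi\otimes1)\Lef=0$. This proves~(ii).
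\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:blocks} we can treat the factors of $A$ separately. The separable case is part of Lemma~\ref{lem:traces}. In the other case, (CY0) provides a nondegenerate trace $\varphi$. By Theorem~\ref{thm:C}(2), $\varphi-\psi$ lifts for some semisimple $\psi$. Lemma~\ref{lem:traces} now gives (CY2).
\end{proof}

\section{Lifts to cyclic homology}\label{sec:B}

By Lemma~\ref{lem:trunc}, $-\otimes_\Gamma A\colon\Der(\Gamma)\to\Der(A)$ is a localisation. A module $M$ in its kernel satisfies $M\cong M\otimes_\Gamma T$. So the kernel is generated by $\Lambda$, which is the cone of $\iota\colon\Gamma[d]\to\Gamma$ and is therefore compact. The category $\Dfd(\Gamma)$ of modules with finite-dimensional total cohomology lies in the kernel, and it lies in $\Dc(\Gamma)$ by the proof of Proposition~\ref{prop:smooth}. By Neeman's theorem \cite{Nee92}, $\Dfd(\Gamma)$ is the thick closure of $\Lambda$, and the sequence
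\begin{equation}\label{eq:loc}
\Dfd(\Gamma)\longrightarrow\Dc(\Gamma)\longrightarrow\Dc(A)
\end{equation}
is exact up to direct summands. We give these categories their canonical dg enhancements.

\subsection{Dimension zero}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Let $\mathsf h$ denote $\HH_0$ or $\HC_0$. By Keller's localisation theorem \cite{Kel99}, the sequence \eqref{eq:loc} gives an exact sequence
\[
\mathsf h(\Dfd(\Gamma))\longrightarrow\mathsf h(\Gamma)=|\Lambda|\longrightarrow\mathsf h(A).
\]
The inclusion of $\Dfd(\Gamma)$ is isomorphic to $-\otimes_\Gamma X$. It is therefore filtered by the functors
\[
M\longmapsto(M\otimes_EV_j\otimes_E\Gamma)[j],
\]
each of which factors through restriction to $E$. By additivity \cite{Kel99}, the first map in the exact sequence is the composite
\[
\mathsf h(\Dfd(\Gamma))\longrightarrow\mathsf h(E)=|E|\xrightarrow{\ \xi\ }|E|\subseteq|\Lambda|,
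\]
where $\xi$ is the alternating sum of the maps induced by $-\otimes_EV_j$. The restriction map to $|E|$ is surjective, since the augmentation $\Gamma\to E$ provides a section.

For both theories, the kernel of $|\Lambda|\to\mathsf h(A)$ is thus $\xi(|E|)$. So a trace lifts if and only if it lifts cyclically. If $\psi$ is the semisimple trace agreeing with $\varphi$ on $E$, then $\varphi-\psi$ lifts.

Finally, let $\kk=\bar\kk$. Then $|E|$ is spanned by the classes of the simple modules $S$. If $\Lambda$ has no separable block, then $S\otimes_\Lambda P$ consists of the first $d+2$ terms $Q_j$ of the minimal projective resolution of $S$. Hence $\xi[S]=\sum_{j=0}^{d+1}(-1)^j\Tr1_{Q_j}$.
\end{proof}

\subsection{Positively graded algebras}

In this subsection $\Lambda$ is connected, not separable and positively graded, and $E=\Lambda_0$. We call this grading the \emph{weight}.

\begin{lemma}\label{lem:regrade}
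The positive grading can be chosen so that $\Omega^{d+2}_{\Lambda^e}\Lambda$ has a homogeneous free generator as a left module.
\end{lemma}

\begin{proof}
Write $I$ for this graded invertible bimodule, and let $e_i$ be the primitive idempotents of $E$. There are a permutation $\pi$ and homogeneous elements $x_i\in e_{\pi i}Ie_i$, of weights $a_i$ say, whose sum $x$ generates $I$ freely on both sides. Define an automorphism $\sigma$ by $x\lambda=\sigma(\lambda)x$. On $e_i\Lambda e_j$ it raises weights by $a_i-a_j$.

Let $r$ be the order of $\pi$. Then $\sigma^r$ maps the finite-dimensional space $e_i\Lambda e_j$ onto itself and shifts weights by a constant, so it preserves weights. Give a homogeneous $\lambda\in e_i\Lambda e_j$ the sum of the weights of $\lambda,\sigma\lambda,\dots,\sigma^{r-1}\lambda$ as its new weight. This is a positive grading preserved by $\sigma$. For the new grading, $\Lambda x$ is a graded bimodule with $x$ of weight $0$. By uniqueness of gradings, it is a shift of the graded syzygy.
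\end{proof}

\begin{lemma}\label{lem:weights}
Up to quasi-isomorphism, $A$ has a weight grading which induces the one of Lemma~\ref{lem:regrade} on $\Lambda$, and for which $\iota$ can be chosen homogeneous. The complex $P$ is then the truncated graded minimal resolution of $\Lambda$.
\end{lemma}

\begin{proof}
Let $(T_EW,\partial)\to\Lambda$ be a weight-graded minimal model, constructed by induction on the weight. The standard bimodule resolution of a tensor algebra gives a complex
\[
\dots\to\Lambda\otimes_EW^{-1}\otimes_E\Lambda\to\Lambda\otimes_EW^0\otimes_E\Lambda\to\Lambda\otimes_E\Lambda,
\]
which is the minimal resolution of $\Lambda$. Let $\Gamma'=T_E(W^{\geq-d})$. This is a dg subalgebra with $H^0(\Gamma')=\Lambda$, and $\Lambda\otimes^{\mathbb L}_{\Gamma'}\Lambda$ consists of the first $d+2$ terms of that resolution.

The kernel of the surjection $\Gamma\to\Lambda$ has no cohomology in degrees greater than $-d$. So $\Gamma'\to\Lambda$ lifts, one degree of generators at a time, to a morphism $f\colon\Gamma'\to\Gamma$. The induced map $\Lambda\otimes^{\mathbb L}_{\Gamma'}\Lambda\to P$ lifts $1_\Lambda$ between truncated minimal resolutions, so it is invertible.

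Tensoring with $\Lambda$ over $\Gamma$ or $\Gamma'$ preserves the top cohomology of a module that is bounded above. Applying this over $\Gamma$ shows that $\Lambda\otimes^{\mathbb L}_{\Gamma'}\Gamma\to\Lambda$ is invertible. Applying it over $\Gamma'$ then shows that $f$ is a quasi-isomorphism.

We have $H^{-d}(\Gamma')\cong\Omega^{d+2}\Lambda$ as graded bimodules. So $\iota$ is represented by a homogeneous cocycle of $\Gamma'$, for a suitable choice of $\iota$. By \eqref{eq:loc}, $A$ is quasi-isomorphic to the endomorphism algebra of $\Gamma'$ in the Drinfeld quotient \cite{Dri04} of the dg category $\{\Gamma',\cone(\iota)\}$ by the object $\cone(\iota)$. This dg algebra inherits a weight grading.
\end{proof}

\begin{proposition}\label{prop:graded}
If \textup{(CY0)} holds, then for every trace $\varphi$ on $H^n$ there is a semisimple trace $\psi$ such that $\varphi-\psi$ lifts cyclically.
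\end{proposition}

\begin{proof}
Use the model of Lemma~\ref{lem:weights}. Let $a$ be the weight of $\iota$, let $h>0$ be the top weight of $\Lambda$, and write $n=-md$. The bimodule $H^{-kd}=\Lambda\iota^k$ has weights in $[ka,ka+h]$. Since $D\Lambda\cong H^n$, uniqueness of gradings shows that $D\Lambda$ is generated in a single weight. So $\Lambda_h$ is the socle of $\Lambda$, and it is an invertible $E$-bimodule.

Let $v_j$ be the top weight of $V_j$. By minimality, the differential of $P$ kills $\Lambda_h\otimes_EV_j\otimes_E\Lambda_h$. For $j=0$ the augmentation kills it, because $\Lambda_h^2=0$. This subspace has top weight $v_j+2h$. It lies in the image of $P_{j+1}$ if $j\leq d$, and in $K\cong H^{-d}$ if $j=d+1$. Hence
\[
0=v_0\leq v_1\leq\dots\leq v_{d+1}\leq a-h.
\]
In particular, $a>0$.

The Hochschild homology of $\Gamma$ with coefficients in $H^{-kd}$ is computed by a complex with terms $V_j\otimes_{E^e}H^{-kd}$. Its weights are at most $(k+1)a$. The bimodule $A/F_n$ is a union of finite extensions of shifts of the $H^{-kd}$ with $k\leq m-1$. So $\HH_*(\Gamma,A/F_n)$ has weights at most $ma$. In weights $w>ma$ we therefore have
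\[
\HH_*(\Gamma,F_n)_w\cong\HH_*(A)_w.
\]
The left-hand side vanishes in homological degrees below $-n$ and equals $|H^n|_w$ in degree $-n$. Hochschild and cyclic homology agree in the lowest non-vanishing degree, so
\[
|H^n|_w\cong\HC_{-n}(A)_w,\qquad w>ma.
\]
Let $\psi$ be the component of $\varphi$ supported in weight $ma$. It is semisimple, and $\varphi-\psi$ lifts cyclically.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:B} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:blocks} and~\ref{lem:traces}, we may assume that $\Lambda$ is connected and not separable. Condition (CY0) gives a nondegenerate trace. By Theorem~\ref{thm:C}(3) or Proposition~\ref{prop:graded}, it lifts cyclically after a semisimple correction. Lemma~\ref{lem:traces} then gives (CY3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
A periodic algebra has no separable block, and $H^{-d}\cong\Omega^{d+2}\Lambda$ has finite order under the tensor product. If $H^n\cong D\Lambda$, then some power of a Nakayama automorphism $\nu$ of $\Lambda\otimes\bar\kk$ is inner. The inner automorphisms form a closed subgroup of the automorphism group. In characteristic $0$ it follows that the unipotent part of $\nu$ is inner. So the semisimple part of $\nu$ is a Nakayama automorphism, and Theorem~\ref{thm:A} applies.
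\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}]
The first claim is Theorem~\ref{thm:B} for $n=0$, and it gives $A\cong DA$. If $H^n\cong\Lambda\cong D\Lambda$, then Theorem~\ref{thm:A} gives $A[n]\cong DA\cong A$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jacobian}]
The hypothesis excludes separable blocks. By \cite[Theorem~A]{JKM22} there is a dg algebra $A$ as in Setting~\ref{set:main} with $d=2$, $H^0\cong\Lambda$ and $H^{-2}\cong\Omega^4\Lambda$. Then $H^2\cong D\Lambda$, so $A$ has a right $2$-Calabi--Yau structure by Theorem~\ref{thm:B}.

We now apply \cite[Theorem~D]{Tom26}. It concerns pretriangulated dg categories over an algebraically closed field of characteristic $0$ whose homotopy category is Hom-finite and idempotent complete. Such a dg category, with a right $2$-Calabi--Yau structure and a basic $2$-cluster tilting object, is the cluster category of a Jacobi-finite quiver with potential, and the given object corresponds to the canonical one. The endomorphism algebra of the canonical object is the completed Jacobian algebra.
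\end{proof}

\section{Non-enhanceable Calabi--Yau structures in every characteristic}\label{sec:example}

The semisimple corrections in the preceding results are needed in all characteristics.

\begin{proposition}
Let $\kk$ be algebraically closed, let $Q$ be a quiver of type $D_4$, and let $\nu$ be the Serre functor of $\Der^{\mathrm b}(\kk Q)$. The orbit category $\mathcal T=\Der^{\mathrm b}(\kk Q)/\nu$ has a triangulated $0$-Calabi--Yau structure which is not induced by a bimodule right $0$-Calabi--Yau structure on any dg enhancement.
\end{proposition}

\begin{proof}
By \cite{Kel05}, $\mathcal T$ is an algebraic triangulated category whose Serre functor is the identity. On the objects of $\Der^{\mathrm b}(\kk Q)$ we have $[1]=\tau^{-3}$ and $\nu=\tau^{-2}$. So the Auslander--Reiten quiver of $\mathcal T$ is $\ZZ D_4/\tau^2$, and $[1]$ acts on it as $\tau$.

In any enhancement, the dg endomorphism algebra $A$ of a basic additive generator is as in Setting~\ref{set:main} with $d=1$. The algebra $\Lambda$ is symmetric, connected and not separable. A triangulated $0$-Calabi--Yau structure amounts to a nondegenerate trace $\varphi$ on $\Lambda$ with
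\[
\varphi(\iota\lambda\iota^{-1})=-\varphi(\lambda),\qquad\lambda\in\Lambda,
\]
that is, to an isomorphism as in (CY1). By Theorem~\ref{thm:B}, there is such a trace $\varphi$ which lifts for one enhancement.

Let $x$ and $x'=x[1]$ be the two indecomposable objects over the central vertex of $D_4$. Let $\psi$ be the semisimple trace with $\psi(1_x)=1$ and $\psi(1_{x'})=-1$ which vanishes on the other six primitive idempotents. Then $\psi(\iota\lambda\iota^{-1})=-\psi(\lambda)$. By Lemma~\ref{lem:traces}, $\varphi+\psi$ is again a triangulated $0$-Calabi--Yau structure.

Choose an Auslander--Reiten triangle $\tau y\to x\to y\to\tau y[1]$ with $y$ over a leaf of $D_4$. It gives the first three terms of the minimal projective resolution of the simple module at $y$. Theorem~\ref{thm:C}(3) shows that $\varphi(1_y-1_x+1_{\tau y})=0$. Hence
\[
(\varphi+\psi)(1_y-1_x+1_{\tau y})=-1\neq0.
\]
The criterion in Theorem~\ref{thm:C}(3) depends only on $\Lambda$. So $\varphi+\psi$ lifts for no enhancement.
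\end{proof}

\end{document}
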